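\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\ii{{\mathrm i}}
\def\ve{\varepsilon}
\def\ev{\mathop{\mathrm{ev}}\nolimits}
\def\dlog{d\log}

\title{Hochschild and Poisson (co)homology agree\\ for quantum nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Hochschild cohomology of any torsion-free quantum nilpotent algebra is isomorphic, as a Gerstenhaber algebra, to the Poisson cohomology of its classical counterpart. For one-parameter families the counterpart is the semiclassical limit, and the parameter may be any complex number that is not a root of unity. The ordinary and twisted homology groups agree as well. In particular the two algebras have the same dimension drop, and corresponding twists restore Poincar\'e duality for both.
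\end{abstract}

\section{Introduction}

When an algebra $A$ deforms a Poisson algebra $R$, one hopes to read off the Hochschild (co)homology of $A$ from the Poisson (co)homology of $R$. Brylinski's spectral sequence \cite{Br} only gives an inequality in general. Equality holds for enveloping algebras \cite{Ka}, and formal quantum groups are studied from this point of view in \cite{FT}. For quantum affine space both sides can be computed by hand. Launois and Richard \cite{LR} found that in this case the twisted Poincar\'e dualities correspond too, and they expected the same for other quantum algebras.

The natural setting for this problem is the class of quantum nilpotent algebras, or CGL extensions \cite{LLR,GY1}. It contains quantum matrices, quantised Weyl algebras, $U_q^+(\mathfrak g)$ and the quantum Schubert cells of symmetrisable Kac--Moody algebras. Launois, Lopes and Oppong have computed the first cohomology group on both sides under hypotheses on normal elements, and at the end of \cite{LLO} they raise the problem of comparing the higher groups.

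We solve this problem. Let $A$ be a torsion-free quantum nilpotent algebra over $\CC$ and let $R$ be its classical counterpart (Definition \ref{counterpart}). We show that
$$HH^*(A)\simeq HP^*(R)$$
as Gerstenhaber algebras, and that $HH_*(A)\simeq HP_*(R)$, with or without a twist. No symmetry of the presentation and no hypothesis on normal elements is required. The parameters may be algebraic numbers, such as $q=2$. We do not treat roots of unity, where the statement is false, and we do not give a closed formula for the common dimensions.

Kontsevich's theorem \cite{Ko} gives such isomorphisms for one particular quantisation, over formal power series. Two things are therefore needed: a version valid at a numerical value of $q$, and an identification of the resulting algebra with $A$.

For the first we use Kontsevich's method of integration over configuration spaces. His angle form is replaced by a connection matrix built from hypergeometric periods, which at $q=1$ reduces to the logarithmic propagator studied in \cite{ARTW}. For the second we view $A$ as a deformation of quantum affine space and control it by torus weights. This strategy is due to Matviichuk, Pym and Schedler \cite{MPS}, who identified filtered deformations of generic quantum affine spaces with formal canonical quantisations. Lu and Matviichuk \cite{LM} applied it to symmetric Poisson nilpotent algebras, and Section \ref{weights} adapts their analysis of weights. Quantisations of these Poisson algebras were constructed by Mi \cite{Mi} in the integral case.

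Section 2 deals with quantum affine space. Section 3 contains the comparison theorem and its application to homology and duality. We write $e_1,\ldots,e_n$ for the standard basis of $\ZZ^n$, $x^u$ for a monomial and $\ii$ for $\sqrt{-1}$.

\section{Formality for quantum affine space at a numerical parameter.}

\subsection{The two complexes}\label{complexes}

Let $\lambda:\ZZ^n\times\ZZ^n\to\CC$ be a skew-symmetric bilinear form, and let $L\subset\CC$ be the additive group generated by its values. We assume that
\begin{equation}\label{nonres}
L\cap\ZZ=0.
\end{equation}
Set $\chi=\exp(2\pi\ii\lambda)$ and $q_{jl}=\chi(e_j,e_l)$. The quantum affine space $S$ is $\CC[x_1,\ldots,x_n]$ with the product
$$x^u*x^v=e^{\pi\ii\lambda(u,v)}x^{u+v}.$$
Let $C(S)$ be its Hochschild cochain complex. A cochain has \emph{weight} $w\in\ZZ^n$ if it shifts multidegrees by $w$. Evaluation on the tensors
\begin{equation}\label{koszul}
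\sum\pm\exp\Big(-\pi\ii\sum_{a<b}\lambda(e_{l_a},e_{l_b})\Big)\,x_{l_1}\otimes\cdots\otimes x_{l_m},
\end{equation}
where the alternating sum runs over the orderings of a subset of $\{1,\ldots,n\}$, is a quasi-isomorphism from $C(S)$ to the quantum Koszul complex \cite{Wa}.

Let $T=\CC[x_1,\ldots,x_n,\xi_1,\ldots,\xi_n]$, with $\xi_l$ odd of weight $-e_l$, be the algebra of polyvector fields with its Schouten bracket. On the weight space $T_w$ define
$$D\alpha=2\pi\ii\sum_l\lambda(w,e_l)\,x_l\xi_l\,\alpha .$$
This is the Poisson differential of the bivector $\pi_0$ given by $\{x_j,x_l\}=\pm2\pi\ii\lambda(e_j,e_l)x_jx_l$. The overall sign depends on conventions and plays no role.

We have $T_w=0$ unless all $w_l\geq-1$. In that case put $J(w)=\{l\mid w_l=-1\}$. Then $T_w$ is free over the exterior algebra on the $x_l\xi_l$, $l\notin J(w)$, with one generator of degree $|J(w)|$. Call $w$ \emph{resonant} if moreover $\chi(e_l,w)=1$ for all $l\notin J(w)$. By (\ref{nonres}), $D$ vanishes on $T_w$ if $w$ is resonant, and $T_w$ is acyclic otherwise.

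\subsection{Periods}

For $2r+m\geq2$, let $C_{r,m}$ be the space of configurations of distinct points $z_1,\ldots,z_r$ in the upper half-plane and $z_{r+1}<\cdots<z_{r+m}$ on the real line, modulo real translations and dilations. The indices $a,b$ run up to $r$, and $j$ runs up to $r+m$. Fix \emph{charges} $\mu\in\CC^r$. Put $\mu_j=0$ for $j>r$, and $\mu_I=\sum_{a\in I}\mu_a$. Define
$$\beta_a(\zeta)=\frac{\zeta-z_a}{\zeta-\bar z_a},\qquad \Phi(\zeta)=\prod_a\beta_a(\zeta)^{-\mu_a},$$
each factor being normalised to be $1$ at $+\infty$.

The function $\Phi$ has the same monodromy along a loop in the upper half-plane as along its mirror image. Let $\gamma$ be a path in the closed upper half-plane, avoiding the $z_j$, with real endpoints and with a branch of $\Phi$. Give the mirror path $\bar\gamma$ the same initial branch. Then $\gamma-\bar\gamma$ is a twisted cycle in the sense of \cite{AK}, and we define its \emph{period vector} by
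$$f(\gamma)_j=\frac1{2\pi\ii}\int_{\gamma-\bar\gamma}\Phi(\zeta)\frac{d\zeta}{\zeta-z_j}.$$

Choose disjoint arcs from a real base point, far to the right, to the $z_a$. Let $\gamma_a$ be the simple positive loop around $z_a$ along its arc. For $j>r$, let $\gamma_j$ be a small positive half-circle over $z_j$. A real segment has period vector $0$, so every period vector is a combination of the $f(\gamma_j)$. Let $M$ be the square matrix with these rows, and set
$$\Phi_j=\prod_{a\neq j}\beta_a(z_j)^{-\mu_a},\qquad A_j=-\dlog\Phi_j,\qquad Z=\prod_a\Gamma(1+\mu_a)\,\frac{\det M}{\prod_j\Phi_j}.$$
The branch of $\Phi_j$ is the one determined by $\gamma_j$. At $\mu=0$ the matrix $M$ is the identity.

\begin{lemma}\label{connection}
The function $Z$ does not depend on the choices. Where $\det M\neq0$ there are $1$-forms $G_{aj}$, holomorphic in $\mu$ and independent of the choices, such that every period vector satisfies
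\begin{equation}\label{ode}
df_j=\sum_a\mu_af_aG_{aj}-f_jA_j.
\end{equation}
Moreover
\begin{gather}
\sum_a\mu_aG_{aj}=A_j,\qquad \dlog Z=\sum_a\mu_aG_{aa},\label{sums}\\
dG_{aj}=-\sum_b\mu_bG_{ab}\wedge G_{bj}+(A_a-A_j)\wedge G_{aj}.\label{flat}
\end{gather}
\end{lemma}

\begin{proof}
Two systems of arcs are related by moves which conjugate some $\gamma_a$ by some $\gamma_b^{\pm1}$. Such a move multiplies both the row $a$ and $\Phi_a$ by $e^{\mp2\pi\ii\mu_b}$, and adds to that row a multiple of the row $b$. So $Z$ and $\Theta=M^{-1}dM$ are well defined.

If $\mu_j=0$, then $f(\gamma_j)$ is $\Phi_j$ times the $j$th basis vector, so the $j$th row of $\Theta+\mathrm{diag}(A_j)$ vanishes. This matrix therefore has entries $\mu_aG_{aj}$ in its first $r$ rows and $0$ elsewhere, which is (\ref{ode}). A large half-circle has period vector $(1,\ldots,1)$, and this gives the first identity of (\ref{sums}). The other two identities express $\dlog\det M=\mathrm{tr}\,\Theta$ and $d\Theta=-\Theta\wedge\Theta$.
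\end{proof}

Differentiating the first identity of (\ref{sums}) with respect to the charges, we find
\begin{equation}\label{zero}
Z=1,\qquad G_{aa}=0,\qquad G_{aj}=\dlog\beta_a(z_j)\ \ (j\neq a)\qquad\text{at }\mu=0.
\end{equation}

We now work in a single variable. Regard $\CC[x,\xi]^{\otimes r}\otimes\CC[x]^{\otimes m}$ as the polynomial algebra in variables $x_j,\xi_a$ attached to the points. Let $\ev$ be the substitution $x_j\mapsto x$, $\xi_a\mapsto0$. Define
$$\omega_\mu=Z\,\ev\circ\exp\Big(\frac1{2\pi\ii}\sum_{a,j}G_{aj}\,\partial_{\xi_a}\partial_{x_j}\Big).$$
This operator takes values in forms on $C_{r,m}$ with coefficients in $\CC[x]$.

\begin{lemma}\label{closed}
On inputs of weights $w_j\in\ZZ$ we have
$$\Big(d+\sum_jw_jA_j\Big)\omega_\mu=\omega_\mu\circ\Big(2\pi\ii\sum_a\mu_ax_a\xi_a\Big).$$
\end{lemma}

\begin{proof}
Rescale the $\xi_a$ to remove the factors $2\pi\ii$, and call $g$ the exponent. Put $u_j=\sum_aG_{aj}\partial_{\xi_a}$ and $v_a=\sum_jG_{aj}\partial_{x_j}$. Then $e^gx_j=(x_j+u_j)e^g$ and $e^g\xi_a=(\xi_a+v_a)e^g$. Set
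$$P=\sum_a\mu_a(G_{aa}+v_au_a),\qquad Q=\sum_{a,j}(A_j-A_a)G_{aj}\partial_{\xi_a}\partial_{x_j},\qquad X=\sum_jA_jx_j\partial_{x_j}.$$
By (\ref{sums}) and (\ref{flat}), $d\omega_\mu=Z\ev(P-Q)e^g$. Since $w_j$ is the eigenvalue of $x_j\partial_{x_j}-\xi_j\partial_{\xi_j}$, we have $\sum_jw_jA_j\omega_\mu=Z\ev(X+Q)e^g$. Finally, by (\ref{sums}) the right-hand side of the statement is
$$Z\ev\sum_a\mu_av_a(x_a+u_a)e^g=Z\ev(P+X)e^g.\qedhere$$
\end{proof}

\subsection{Degenerations}

Let $\overline C_{r,m}$ be the compactification by stable discs, with $\infty$ as an additional marked point. It is obtained from that of \cite[Section 5]{Ko} by forgetting the angle of each cluster that collapses at an interior point. It is a compact real-analytic manifold with corners.

A cluster collapsing to a real point forms a disc component and has a real scale coordinate. A cluster $I$ collapsing to an interior point forms a sphere component and has a complex scale coordinate $\ve_I$. Relative to one of its points, and in the coordinate of the parent component, the positions in $I$ are $\ve_I$ times holomorphic functions of complex coordinates, which we call the \emph{shape} of $I$. There are $|I|-2$ shape coordinates.

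Call a form \emph{tame} if locally it is a finite sum of terms
\begin{equation}\label{tame}
\rho\wedge\prod_I|\ve_I|^{2\nu_I}(\log|\ve_I|)^{p_I}(\dlog\ve_I)^{k_I},\qquad p_I\in\NN,\quad k_I\in\{0,1\},
\end{equation}
where $\rho$ is a real-analytic form which lies in the ideal $(\bar\ve_I,d\bar\ve_I)$ whenever $(\nu_I,p_I)\neq(0,0)$. The \emph{leading part} along $\ve_I=0$ is obtained by restricting each $\rho$ to this locus and keeping $\dlog\ve_I$ as a symbol. The coefficient of this symbol is the residue.

\begin{lemma}\label{local}
On $C_{r,m}$, the form $\omega_\mu$ is holomorphic in $\mu$ away from the poles of the $\Gamma(1+\mu_a)$. For generic $\mu$ it is tame, with $p_I=0$ and $\nu_I\in\NN\mu_I$. The forms $\rho$ are meromorphic in $\mu$, with poles only where a partial sum of the charges is an integer. The leading part along $\ve_I=0$ contains no antiholomorphic differential of the shape of $I$.
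\end{lemma}

\begin{proof}
The operator $\omega_\mu$ is a combination of expressions $Zv_{a_1}\cdots v_{a_p}$. The $v_a$ anticommute, so $M^{-1}$ enters these expressions only through its minors. Such a minor, multiplied by $\det M$, is up to sign a minor of $M$. Hence $\omega_\mu\prod_a\mu_a$ has no pole along $\det M=0$. By Lemma \ref{connection}, $\omega_\mu$ has no pole along $\mu_a=0$ either. This proves the first claim.

Now fix a stable disc, and put $c_I=1-e^{-2\pi\ii\mu_I}$. A loop around a cluster $I$ is $c_I$ times a regularised path ending at $I$. Suppose that $I$ splits into maximal subclusters or single points $I_1,\ldots,I_d$. For generic $\mu$ we may replace the loops around these by the loop around $I$ and $d-1$ regularised segments joining them. Up to a sign and an exponential, this multiplies the determinant by $c_I/\prod_sc_{I_s}$. Base points can be moved along the real line, at the cost of adding half-circles. We thus obtain a basis in which each path lies on a single component, away from the nodes and marked points.

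A row coming from a disc component is analytic. On the sphere component of $I$, the function $\Phi$ is $\prod_{I'\supseteq I}\ve_{I'}^{-\mu_{I'}}$ times an analytic unit. On the mirror sphere it is $\prod_{I'\supseteq I}\bar\ve_{I'}^{\,\mu_{I'}}$ times a unit, and there each $d\zeta/(\zeta-z_j)$ is divisible by $\prod_{I'\supseteq I}\bar\ve_{I'}$. So the corresponding rows have the form
\begin{equation}\label{rows}
\prod_{I'\supseteq I}\ve_{I'}^{-\mu_{I'}}\Big(F+F'\prod_{I'\supseteq I}\bar\ve_{I'}|\ve_{I'}|^{2\mu_{I'}}\Big)
\end{equation}
with $F,F'$ analytic.

Write the period matrix as $\Delta N$, where the diagonal matrix $\Delta$ collects the first factors in (\ref{rows}). Both $\det\Delta$ and $\prod_j\Phi_j$ contain $\ve_I$ with exponent $-(|I|-1)\mu_I$. So $Z$ is $\det N$ times an analytic unit and a function of $\mu$ with the stated poles. Also $\Theta=N^{-1}(\Delta^{-1}d\Delta\,N+dN)$. The argument with minors now shows that $\omega_\mu$ is a polynomial in the entries of $N$ and $dN$ and in the $\dlog\ve_I$, with analytic forms as coefficients. Thus it is tame.

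Finally, the conjugate of the shape of $I$ enters only through the points $\bar z_a$, $a\in I$, and through the mirror spheres of clusters contained in $I$. In both cases it comes with a factor $\bar\ve_I$, so it disappears from the leading part.
\end{proof}

\begin{lemma}\label{factor}
Let $\mu$ be generic.
\begin{enumerate}
\item On the face where a cluster $I$ collapses to a real point $t$, the operator $\omega_\mu$ is obtained by inserting the operator of the cluster into the argument $t$ of the operator of the collapsed configuration.
\item Along $z_1=z_2$ put $\ve=\beta_1(z_2)$. Let $\omega'$ be the operator of the merged configuration, in which the double point has charge $\mu_1+\mu_2$, composed with multiplication of the first two inputs. The leading part of $\omega_\mu$ is
$$\omega'\circ\Big(1+\frac{\dlog\ve}{2\pi\ii}\,(\partial_{\xi_1}\partial_{x_2}+\partial_{\xi_2}\partial_{x_1})\Big).$$
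\end{enumerate}
\end{lemma}

\begin{proof}
By analyticity we may take $\mu$ small and work at a general point of the stratum. Write $j'$ for the image of the index $j$ in the collapsed configuration.

1. Draw the arcs to the points of $I$ along the real line, and keep the other arcs outside the cluster. After subtracting multiples of half-circles, the rows indexed by $I$ tend to those of $\Phi^{\rm out}(t)M^{\rm in}$, extended by zero. The other rows tend to $(f^{\rm out}_{j'})_j$. It follows that $Z=Z^{\rm in}Z^{\rm out}$ on the face. We claim that
$$G_{aj}=G^{\rm in}_{aj}\ \ (a,j\in I),\qquad G_{aj}=0\ \ (a\in I,\ j\notin I),\qquad G_{aj}=G^{\rm out}_{aj'}\ \ (a\notin I).$$
Indeed $A_j=A_j^{\rm in}+A_t^{\rm out}$ for $j\in I$. With these values (\ref{ode}) holds for the first kind of row. It holds for the second kind by the first identity of (\ref{sums}) for the cluster. Since (\ref{ode}) determines $G$, the claim follows, and the Leibniz rule gives the statement.

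2. Replace $\gamma_1,\gamma_2$ by the loop around both points and the regularised segment from $z_1$ to $z_2$. The old determinant is $c_1c_2/c_{\{1,2\}}$ times the new one. The rows other than that of the segment tend to $(f'_{j'})_j$, where $f'$ is a row of the merged matrix. Let $\Phi'$ and $A'$ be the function $\Phi_j$ and the form $A_j$ of the double point. By Euler's integral, the row of the segment has leading term
$$\frac{B(-\mu_1,-\mu_2)}{2\pi\ii\,(\mu_1+\mu_2)}\,\frac{\Phi_1\Phi_2}{\Phi'}\,(\mu_2,-\mu_1,0,\ldots,0).$$
So the limit of $\det M/\prod_j\Phi_j$ is its value for the merged configuration multiplied by
$$-\frac{c_1c_2}{2\pi\ii\,c_{\{1,2\}}}B(-\mu_1,-\mu_2)=\frac{\Gamma(1+\mu_1+\mu_2)}{\Gamma(1+\mu_1)\Gamma(1+\mu_2)}.$$
Thus $Z$ tends to $Z'$.

The leading parts of $A_1$ and $A_2$ are $A'+\mu_2\dlog\ve$ and $A'+\mu_1\dlog\ve$. Substituting both kinds of rows in (\ref{ode}), we see that $G_{aj}$ has leading part $G'_{a'j'}+\dlog\ve$ if $\{a,j\}=\{1,2\}$, and $G'_{a'j'}$ otherwise. This gives the formula.
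\end{proof}

\subsection{The formality morphism}

\begin{prop}\label{formality}
Under hypothesis (\ref{nonres}) there is an $L_\infty$-morphism $U=(U_r)_{r\geq1}$ from $(T,D)$ to $C(S)$ such that each $U_r$ adds weights and $U_1$ is a quasi-isomorphism in each weight.
\end{prop}

\begin{proof}
The proof has three steps.

\medskip
\noindent$\bullet$ {\bf Step 1: the integrands.}

Take $r$ elements of $T$ and $m$ elements of $S$, of weights $w_1,\ldots,w_{r+m}$. For the variable $x_l$ use the charges $\mu^l_a=\lambda(w_a,e_l)$. Put $\vartheta_{jk}=\arg(z_k-\bar z_j)-\pi/2\in[-\pi/2,\pi/2]$ and
$$E=\exp\Big(-2\ii\sum_{j<k}\lambda(w_j,w_k)\vartheta_{jk}\Big),\qquad \Omega=E\,\omega_{\mu^1}\cdots\omega_{\mu^n},$$
where $\omega_{\mu^l}$ acts on the variables $x_l,\xi_l$. This is equivariant under permutations of the interior points. For $r=0$, $m=2$ it is the product $*$.

We have $\dlog(\beta_a(z_b)/\beta_b(z_a))=-2\ii\,d\vartheta_{ab}$, and $\dlog\beta_a(z_j)=-2\ii\,d\vartheta_{aj}$ for $j>r$. As $\lambda$ is skew-symmetric,
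$$\dlog E=\sum_{a\neq j}\lambda(w_a,w_j)\dlog\beta_a(z_j).$$
This is the sum over $l$ of the connection forms in Lemma \ref{closed}. Hence
\begin{equation}\label{chain}
d\Omega=\Omega\circ D.
\end{equation}

The function $E$ is analytic on $\overline C_{r,m}$. By bilinearity it factorises on real faces, and on $\ve_I=0$ it is the function $E$ of the merged configuration. So Lemmas \ref{local} and \ref{factor} carry over to $\Omega$. When the charges are not generic, we apply these lemmas on a generic line through $\mu^l$ and take the constant term of the Laurent expansion. This only introduces the logarithms allowed in (\ref{tame}).

\medskip
\noindent$\bullet$ {\bf Step 2: the $L_\infty$-relations.}

Fix monomial inputs and replace $\lambda$ by $s\lambda$. The exponents in (\ref{tame}) are finitely many numbers $s\nu$ with $\nu\in L$. For small $s\neq0$ they have modulus less than $1/2$. Then $\Omega$ is integrable, and we define $U_r$ by integrating it over $C_{r,m}$, with the orientations and signs of \cite{AMM}.

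Apply Stokes' formula, cutting off near the loci $\ve_I=0$ at radius $\delta$. A term with $\rho\in(\bar\ve_I,d\bar\ve_I)$ contributes $O(\delta^{1+2\mathrm{Re}(s\nu)}|\log\delta|^p)$, which tends to $0$. What remains are the real faces and the residues:
\begin{itemize}
\item The residue for $|I|\geq3$ has no component of top degree, by Lemma \ref{local}.
\item The residues for $|I|=2$ give the Schouten brackets, by Lemma \ref{factor}(2).
\item The real faces give the Gerstenhaber compositions, including those with $*$, by Lemma \ref{factor}(1).
\end{itemize}
These are exactly the boundary terms of \cite[Section 6.4]{Ko}. By (\ref{chain}), the integral of $d\Omega$ supplies the terms containing $D$. So the $L_\infty$-relation holds on the given inputs for small $s$.

For $f$ smooth with compact support on $\CC$, the integral $\int f|\ve|^{2z}\ve^{-1}d\ve\,d\bar\ve$ is meromorphic in $z$, with poles only at negative integers. This follows by Taylor expansion of $f$ and integration over the angle. The same holds with logarithms and in several variables. By Lemma \ref{local}, the coefficients of $U_r$ therefore extend to meromorphic functions of $s\in\CC$, with poles only where $s\nu\in\ZZ$ for some nonzero $\nu\in L$. By (\ref{nonres}) they are regular at $s=1$, and we define $U_r$ by their values there. On monomial inputs each $L_\infty$-relation is a finite sum, so it persists at $s=1$.

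\medskip
\noindent$\bullet$ {\bf Step 3: the linear term.}

For $r=1$, the rows $(1,\ldots,1)$ and $f(\gamma_j)$, $j>1$, give $Z=\Gamma(1+\mu_1)$. Also $G_{11}=0$ and $G_{1j}=\dlog\beta_1(z_j)$ by (\ref{sums}).

Let $\alpha=x^u\prod_{l\in B}\xi_l$ have weight $w$, and put $\mu^l=\lambda(w,e_l)$. Then $U_1(\alpha)$ vanishes on the tensor (\ref{koszul}) unless the subset is $B$. In that case the exponentials in (\ref{koszul}) cancel the factors of $E$ coming from pairs of real points. The simplices belonging to the different orderings then fill a cube in the angles $\vartheta_{1j}$, and the value is
$$\pm\prod_{l=1}^n\Gamma(1+\mu^l)\prod_{l\in B}\frac{\sin\pi\mu^l}{\pi\mu^l}\;x^u .$$
The coefficient is nonzero by (\ref{nonres}). So $U_1$ followed by evaluation on (\ref{koszul}) is an isomorphism onto the Koszul complex.
\end{proof}

\section{Quantum nilpotent algebras and their semiclassical limits}

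\subsection{Quantum and Poisson nilpotent algebras.}

A \emph{quantum nilpotent algebra} \cite{LLR,GY1} is an iterated Ore extension
$$A=\CC[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n]$$
on which a torus $H$ acts rationally by automorphisms, subject to the following conditions. The $x_k$ are eigenvectors and the $\delta_k$ are locally nilpotent. For each $k$, some $h_k\in H$ acts as $\sigma_k$ on $x_1,\ldots,x_{k-1}$ and multiplies $x_k$ by a scalar $q_k$ which is not a root of unity. Write $\sigma_k(x_j)=q_{kj}x_j$. The algebra is \emph{torsion-free} if the $q_{kj}$ generate a torsion-free group.

A \emph{Poisson nilpotent algebra} \cite{GY2} is $R=\CC[x_1,\ldots,x_n]$, with a diagonal action of $H$ and an invariant Poisson bracket
$$\{x_k,x_j\}=a_{kj}x_kx_j+\bar\delta_k(x_j)\qquad(j<k).$$
Here $\bar\delta_k$ is a locally nilpotent derivation of $\CC[x_1,\ldots,x_{k-1}]$. For each $k$, some element of $\mathrm{Lie}\,H$ is required to have eigenvalue $a_{kj}$ on $x_j$ for $j<k$, and an eigenvalue $a_k\neq0$ on $x_k$.

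From now on $A$ is torsion-free. Fix a finitely generated torsion-free group $\Lambda\subset\CC^*$ containing the $q_{kj}$, and a homomorphism $\log:\Lambda\to\CC$ which is a section of $\exp$. The skew-symmetric form defined by $2\pi\ii\lambda(e_k,e_j)=\log q_{kj}$ for $j<k$ satisfies (\ref{nonres}).

\begin{defin}\label{counterpart}
A \emph{classical counterpart} of $A$ is a Poisson nilpotent algebra $R$, with the same torus and the same characters on the generators, such that
\begin{enumerate}
\item $a_{kj}=c\log q_{kj}$ for a constant $c\neq0$;
\item $\bar\delta_k=0$ if and only if $\delta_k=0$.
\end{enumerate}
\end{defin}

\begin{remark}\label{family}{\rm
Suppose that $A$ is the fibre at a non-root of unity of such an Ore extension over $\CC[q^{\pm1}]$, where $q_{kj}=q^{a_{kj}}$, each $h_k$ is the value at $q$ of a cocharacter, and $q-1$ divides each $\delta_k$. The semiclassical limit is then a classical counterpart, provided that no nonzero $\delta_k/(q-1)$ vanishes at $1$ or at the chosen point. Some such proviso is necessary: the relation $x_2x_1=qx_1x_2+(q-1)^2$ defines a quantised Weyl algebra, but has the same limit as the quantum plane.}
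\end{remark}

Multiplying a Poisson bracket by a nonzero scalar changes neither its cocycles nor its coboundaries. So we may assume that the bivector of $R$ is $\pi_0+\tau$, where $\tau$ comes from the $\bar\delta_k$. Similarly, ordered monomials identify $A$ with $S$ endowed with a product $*+\mathsf m$. Then $\tau$ and $\mathsf m$ are Maurer--Cartan elements of $(T,D)$ and $C(S)$.

\subsection{Weights}\label{weights}

The \emph{last index} of $w\neq0$ is the largest $k$ with $w_k\neq0$. We order $\ZZ^n$ by declaring $w<0$ when this $w_k$ is negative. If $H$ fixes the Laurent monomial $x^w$, we call $w$ \emph{invariant}. For an invariant $w$ with last index $k$, the action of $h_k$ gives
\begin{equation}\label{last}
\chi(e_k,w)\,q_k^{w_k}=1.
\end{equation}

\begin{lemma}\label{theta}
Let $w\neq0$ be invariant and resonant, with last index $k$. Then $w_k=-1$ and $|J(w)|\geq2$. For each $k$ there is at most one such weight with $|J(w)|=2$.
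\end{lemma}

\begin{proof}
By (\ref{last}), $\chi(e_k,w)\neq1$. So $w_k=-1$ and $\chi(e_k,w)=q_k$. The identity $1=\chi(w,w)=\prod_{l\in J(w)}\chi(e_l,w)^{-1}$ excludes $J(w)=\{k\}$. If $J(w)=\{i,k\}$, it gives $\chi(u,w)=q_k^{u_k-u_i}$ for all $u$.

Let $w'$ be another such weight, with $J(w')=\{i',k\}$. Then
$$1=\chi(w',w)\chi(w,w')=q_k^{-2-w'_i-w_{i'}},$$
which forces $w'_i=w_{i'}=-1$. Hence $i=i'$ and $\chi(\cdot,w-w')=1$. Now (\ref{last}) shows that $w-w'$ has no last index, that is, $w=w'$.
\end{proof}

We denote this weight by $\theta_k$ when it exists. The $\theta_k$ are linearly independent, because their last indices differ. In a nonzero invariant weight, both complexes have $H^1=0$. Their $H^2$ is a line in the weights $\theta_k$ and is zero otherwise.

The weights of $\tau$ and $\mathsf m$ lie in the semigroup generated by the vectors $u-e_k-e_j$, where $x^u$ occurs in $\delta_k(x_j)$ or $\bar\delta_k(x_j)$. These generators are invariant and negative. Give the $x_k$ rapidly increasing positive integer degrees, so that these generators and the $\theta_k$ have negative degree. The infinite sums and successive gauge transformations below then converge, since they are finite on any given arguments. Gauge equivalences give $H$-equivariant isomorphisms of algebras or of Poisson algebras.

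\begin{defin}
Let $K$ be a set of indices $k$ for which $\theta_k$ exists, and let $\Sigma_K$ be the semigroup generated by these $\theta_k$. A Maurer--Cartan element is \emph{$K$-reduced} if its weights lie in $\Sigma_K$ and, for each $k\in K$, its component of weight $\theta_k$ has a nonzero cohomology class.
\end{defin}

These components are cocycles, since $\theta_k$ is not a sum of two elements of $\Sigma_K$.

\begin{prop}\label{reduced}
Let $K=\{k\mid\delta_k\neq0\}$.
\begin{enumerate}
\item The weight $\theta_k$ exists for all $k\in K$, and both $\mathsf m$ and $\tau$ are gauge equivalent to $K$-reduced elements.
\item Any two $K$-reduced elements of $C(S)$ are gauge equivalent after a rescaling of the generators.
\end{enumerate}
\end{prop}

\begin{proof}
1. The last index of a sum of negative weights is the largest of their last indices. So every weight of $\mathsf m$ has its last index in $K$. Fix $k\in K$, and let $w$ be the largest weight of $\mathsf m$ with last index $k$. It is not a sum of two weights of $\mathsf m$, so $\mathsf m_w$ is a cocycle. Its image in the Koszul complex is nonzero and describes the leading part $\delta$ of $\delta_k$. This leading part is locally nilpotent on the subalgebra of $S$ generated by $x_1,\ldots,x_{k-1}$.

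Suppose that $J(w)=\{k\}$. The cocycle is then a coboundary by Lemma \ref{theta}. This means that $\delta(f)=y*f-\sigma_k(f)*y$, where $y$ is a nonzero multiple of $x^{w+e_k}$. As $w$ is invariant, $\sigma_k(y)=q_ky$. So $\delta(y^p)=(1-q_k^p)y^{p+1}$ for all $p\geq1$, contradicting local nilpotence. Hence $|J(w)|=2$. There are no $1$-cochains of this weight in the Koszul complex, so the class is nonzero and $w=\theta_k$. The same argument applies to $\tau$, with $\bar\delta(y^p)=-pa_ky^{p+1}$.

Next take a weight $v\notin\Sigma_K$ of the Maurer--Cartan element, of maximal degree. By the Maurer--Cartan equation, the component of weight $v$ is a cocycle. The last index of $v$ lies in $K$, so $v$ is not one of the $\theta_k$. The cocycle is therefore a coboundary, and a gauge transformation of weight $v$ removes it.

Any other component changed by this transformation has as its weight a sum of at least two of the previous weights. So all last indices remain in $K$, each $\theta_k$ remains the largest weight with last index $k$, and its component is unchanged. Only finitely many weights of each degree can occur, so repeating the operation gives a $K$-reduced element.

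2. Since the $\theta_k$ are independent, a rescaling makes the classes of weight $\theta_k$ agree. Take a weight $v\in\Sigma_K$ of maximal degree in which the two elements differ. The difference is a cocycle. Its class is zero, by our choice if $v$ is some $\theta_k$ and by Lemma \ref{theta} otherwise. We remove it by a gauge transformation of weight $v$ and repeat.
\end{proof}

\subsection{The comparison theorem.}

From now on $\tau$ is $K$-reduced. Put $U(\tau)=\sum_{r\geq1}U_r(\tau,\ldots,\tau)/r!$.

\begin{prop}\label{identify}
The algebra $A$ is $H$-equivariantly isomorphic to $S$ with the product $*+U(\tau)$.
\end{prop}

\begin{proof}
By Proposition \ref{formality}, $U(\tau)$ is a Maurer--Cartan element with weights in $\Sigma_K$. Its component of weight $\theta_k$ is $U_1(\tau_{\theta_k})$, which has a nonzero class. So it is $K$-reduced, and Proposition \ref{reduced} applies.
\end{proof}

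We come to the main result.

\begin{theorem}\label{main}
Let $A$ be a torsion-free quantum nilpotent algebra over $\CC$, and let $R$ be a classical counterpart of $A$. The Poisson complex of $R$ and the Hochschild complex of $A$ are quasi-isomorphic differential graded Lie algebras, and there is an $H$-equivariant isomorphism of Gerstenhaber algebras
$$HP^*(R)\simeq HH^*(A).$$
\end{theorem}

\begin{proof}
Identify $A$ as in Proposition \ref{identify}.

\medskip
\noindent$\bullet$ {\bf Step 1: the bracket.}

Twisting $U$ by $\tau$ gives an $L_\infty$-morphism from the Poisson complex of $R$ to $C(A)$, with linear term
$$\psi(\alpha)=\sum_{r\geq0}\frac1{r!}U_{r+1}(\alpha,\tau,\ldots,\tau).$$
On either side, let $F_p$ consist of the cochains which raise degrees by at most $p$. Each $F_p$ is complete for the induced filtration. The associated graded map of $\psi$ is $U_1$. It is a quasi-isomorphism, since $T$ has only finitely many weights of each degree. Hence $\psi$ is a quasi-isomorphism on each $F_p$, and so on their union.

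On the Poisson side this union is all of $T$. On the Hochschild side, the Koszul resolution of $S=\mathrm{gr}A$ lifts to a filtered free bimodule resolution of $A$ of finite rank, which is filtered homotopy equivalent to the bar resolution. Every cochain on the finite resolution has bounded degree, so the union of the $F_p$ computes $HH^*(A)$. This proves the first statement, and $\psi$ induces an isomorphism of graded Lie algebras.

\medskip
\noindent$\bullet$ {\bf Step 2: the cup product.}

Add a central variable $t$, with odd partner $\partial$, and extend $\lambda$ by zero. The charges for $t$ are all zero. Since $\tau$ involves neither $t$ nor $\partial$, the construction of Step 1 gives an isomorphism of graded Lie algebras
$$\Psi:HP^*(R)\otimes\CC[t,\partial]=HP^*(R[t])\longrightarrow HH^*(A[t])=HH^*(A)\otimes\CC[t,\partial]$$
which preserves the weight in $t$.

On both sides, let $\mathrm{res}$ denote restriction to arguments not involving $t$. It kills the multiples of $\partial$. Since $G_{aa}=0$ in (\ref{zero}), a factor $\partial$ in $\alpha$ has nothing to differentiate on such arguments. Thus $\mathrm{res}\circ\Psi=\psi\circ\mathrm{res}$, where $\psi$ is extended $t$-linearly.

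For $\alpha,\alpha'\in HP^*(R)$, it follows by considering weights that
$$\Psi(\alpha\partial)=\varphi(\alpha)\partial,\qquad\Psi(\alpha't)\in\psi(\alpha')t+HH^*(A)\,t^2\partial$$
for some linear map $\varphi$. On both sides the Leibniz rule gives $\mathrm{res}[\alpha\partial,\alpha't]=\pm\alpha\alpha'$, with the same sign, while $\mathrm{res}$ kills the bracket of two multiples of $\partial$. As $\Psi$ preserves brackets,
$$\psi(\alpha\alpha')=\varphi(\alpha)\psi(\alpha').$$
Finally $\psi(1)=1$, because $S$ has no elements of negative weight. Taking $\alpha'=1$ gives $\varphi=\psi$, so $\psi$ is multiplicative.
\end{proof}

\begin{remark}{\rm
The algebra $R$ need not be given in advance. Apply the Goldman--Millson theorem \cite{DR} to the parts of $T$ and $C(S)$ with weights in $\Sigma_K$: the filtered quasi-isomorphism $U$ induces a bijection on gauge classes of Maurer--Cartan elements. So there is always a $K$-reduced $\tau$ as in Proposition \ref{identify}. Hence \emph{every} torsion-free quantum nilpotent algebra admits a polynomial Poisson bracket $\pi_0+\tau$ for which the conclusions of Theorem \ref{main} and Theorem \ref{homology} below hold.}
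\end{remark}

\subsection{Application to homology and twisted Poincar\'e duality.}

Let $\sigma$ be an automorphism of $A$ of the form $x_l\mapsto p_lx_l$, with $p_l\in\Lambda$. Let $\bar\sigma$ be the derivation $x_l\mapsto c\log(p_l)x_l$ of $R$. As in \cite{LR}, we write ${}_\sigma A$ for $A$ with the left action twisted by $\sigma$. When $\bar\sigma$ is a Poisson derivation, ${}_{\bar\sigma}R$ denotes the Poisson module $R$ with external bracket $\{f,g\}-\bar\sigma(g)f$.

\begin{theorem}\label{homology}
Let $A$ and $R$ be as in Theorem \ref{main}, written in the reduced generators of Proposition \ref{identify}. Let $\sigma$ be a diagonal map with eigenvalues in $\Lambda$ which fixes $x^{\theta_k}$ for all $k\in K$. For instance, $\sigma$ may be any element of $H$ with eigenvalues in $\Lambda$. Then, for all $j$,
$$HH^j(A,{}_\sigma A)\simeq HP^j(R,{}_{\bar\sigma}R),\qquad HH_j(A,{}_\sigma A)\simeq HP_j(R,{}_{\bar\sigma}R),$$
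compatibly with the action of $H$. This applies to $\nu:x_l\mapsto(\prod_kq_{kl})x_l$, and
$$HH_j(A,{}_\nu A)\simeq HH^{n-j}(A)\simeq HP^{n-j}(R)\simeq HP_j(R,{}_{\bar\nu}R).$$
\end{theorem}

\begin{proof}
The hypothesis makes $\sigma$ an automorphism of $A$ and $\bar\sigma$ a Poisson derivation of $R$. Form $A[t;\sigma]$, and $R[t]$ with $\{t,f\}=\bar\sigma(f)t$. The extended form $\lambda$ still satisfies (\ref{nonres}). In the weights of $\Sigma_K$, the new cohomology of the affine space is the old one tensored with the span of $1$ and $t\partial$. Its $H^2$ is unchanged, since $H^1=0$.

Both extensions are given by $K$-reduced elements. So Proposition \ref{reduced}(2) and Step 1 above give $HP^*(R[t])\simeq HH^*(A[t;\sigma])$, compatibly with the weight in $t$. Take the part of weight $-1$. On the Poisson side its cochains are the $\alpha\partial$ with $\alpha\in T$, and it is $HP^{*-1}(R,{}_{\bar\sigma}R)$. On the other side, put $B=A[t;\sigma]$. The exact sequence
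$$0\to B\otimes_AAt\otimes_AB\to B\otimes_AB\to B\to0$$
identifies this part with $\mathrm{Ext}^{*-1}_{A^e}(At,A)=HH^{*-1}(A,{}_\sigma A)$. This proves the statement on cohomology.

Next we identify the dualising twists. By the proof of Lemma \ref{theta}, $\chi(e_1+\cdots+e_n,\theta_k)=1$, so $\nu$ satisfies the hypothesis. It is the automorphism which restores duality for $S$ \cite{LR}. A positively filtered algebra whose associated graded algebra is twisted Calabi--Yau is again twisted Calabi--Yau, and the Nakayama automorphism lifts \cite{WZ}. By \cite{VdB} there is therefore a filtered automorphism $\nu'$ of $A$, with $\mathrm{gr}\,\nu'=\nu$, such that
$$HH_j(A,{}_{\sigma\nu'}A)\simeq HH^{n-j}(A,{}_\sigma A).$$
The units of $A$ are scalars, so the Nakayama automorphism is unique and $\nu'$ commutes with $H$. If $\nu'\neq\nu$, the leading part of $\nu^{-1}\nu'-\mathrm{id}$ is a nonzero $H$-invariant derivation of $S$ of negative degree. It is inner by Lemma \ref{theta}, which is impossible in negative degree. So $\nu'=\nu$.

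On the Poisson side, duality holds for all Poisson modules after twisting by the modular derivation \cite{LWW}. For $\pi_0$ this twist is $\bar\nu$ \cite{LR}. For $\pi_0+\tau$ it differs from $\bar\nu$ by a Poisson derivation with weights in $\Sigma_K$. The leading part of this difference is a cocycle for $D$, so it vanishes for the same reason. Thus
$$HP_j(R,{}_{\bar\sigma+\bar\nu}R)\simeq HP^{n-j}(R,{}_{\bar\sigma}R).$$
Both dualities shift characters by that of $x_1\cdots x_n$. Applying them to $\sigma\nu^{-1}$ gives the statement on homology, and applying them to the identity gives the last line.
\end{proof}

\begin{corol}
For each character of $H$, the corresponding components of $HH_j(A)$ and $HP_j(R)$ have the same dimension for all $j$. In particular $A$ and $R$ have the same dimension drop. In a family as in Remark \ref{family}, neither these dimensions nor the Gerstenhaber algebra $HH^*(A)$ depend on the non-root of unity $q$.
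\end{corol}

Suppose moreover that a cocharacter of $H$ gives all the generators positive degree. Each component of the normalised Hochschild complex of the family then has finite rank. The equality of dimensions says that Brylinski's spectral sequence degenerates at the page given by Poisson homology.

\end{document}
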